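# Coherence for multivariable mates and the six operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The calculus of mates produces canonical maps between composites of multivariable adjoint functors. We determine all such maps, all relations between them, and all higher homotopies, for an arbitrary system of multivariable adjunctions between ∞-categories. We deduce that the coherence problem for Grothendieck's six operations over a finite diagram of spaces is decidable. We also determine exactly when the higher coherences of $\otimes,\mathrm{Hom},f^*,f_*$ follow from the ordinary ones. In particular, the free closed symmetric monoidal ∞-category on a set is an ordinary category.

## 1. Introduction

Cheng, Gurski and Riehl [CGR] show that a natural transformation between $n$-variable adjoints has $n$ mates, and that taking mates respects composition. The purpose of such a calculus is to prove that diagrams commute. The question behind it is which diagrams do commute.

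The best known instance concerns the six operations $\otimes,\mathrm{Hom},f^*,f_*,f_!,f^!$. Lipman pointed out that the problem is already nontrivial for the first four. Fausk, Hu and May write: "A full categorical coherence theorem is not known and would be highly desirable" [FHM, §1]. Reich [Re] proved a coherence theorem for $f^*$ and $f_*$, and noted that no analogue including any of the other operations was known.

### Previous results

* Kelly and Mac Lane [KM] proved coherence for one closed symmetric monoidal category, with a restriction on units. Voreadou [Vo] treated the unrestricted case. Lewis [Le] proved a partial theorem for one closed functor.
* Kelly [Ke] and Licata–Shulman–Riley [LSR] proved cut elimination for general systems of adjoints between ordinary categories. Hörmann [Hö] encoded the compatibilities among the structural isomorphisms of the six operations by a 2-multicategory of correspondences.
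* For functors of *one* variable, Dawson–Paré–Pronk [DPP] and Clarke–Scherer–Zeilberger [CSZ] describe the free structure. They solve its word problem over factorization preordered categories.
* For ∞-categories, parametrised mates were constructed in [HHLN]. Free adjoints of *one* variable are described by Riehl–Verity [RV], Riva–Rovelli [RR] and Abellán [Ab]. Uemura [Ue] proved a truncation theorem for an ∞-type theory with function types.

### New results

A *theory* $O$ lists some categories, some multivariable left adjoints between them, and some transformations between composites of these. Its *canonical maps* are the morphisms of its free model (§2).

**Theorem A (§3).** *For every theory, the spaces of canonical maps are given by an explicit terminating recursion. Each step is either an adjunction equivalence or a homotopy colimit over a finite punctured cube.*

**Theorem B (§4).** *For a syntactically defined class of expressions, which includes the usual exchange and projection maps, every canonical map is a mate in a unique way.*

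**Theorem C (§5).** *Fix the shape of a finite commutative diagram of spaces. Consider either the four operations $\otimes,\mathrm{Hom},f^*,f_*$ on this diagram, or all six operations on all finite limits formed from it. In the second case one may impose $f_!=f_*$ and $f^!=f^*$ for proper and étale maps as in §5.3. There are finitely many canonical maps between any two expressions, up to homotopy. An algorithm lists them, and decides whether a given diagram of canonical maps commutes in every model.*

A category is *factorization preordered* [DPP] if $\psi_1g=\psi_2g$ and $h\psi_1=h\psi_2$ together imply $\psi_1=\psi_2$. Posets and free categories are examples.

**Theorem D (§6).** *The free ∞-categorical model of the four operations over a category $\mathcal B$ is equivalent to the ordinary one if and only if $\mathcal B$ is factorization preordered.*

For $\mathcal B$ a point, Theorem D extends the Kelly–Mac Lane theorem to ∞-categories.

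These results concern formal structure. They do not cover exact triangles or the invertibility of dualizing objects.

The form of Theorem A is modelled on Whitman's condition for free lattices and on Joyal's "softness" [Jo]. Its proof combines Artin gluing with the idea of Day's doubling construction [Da]. The tool that makes it work in several variables is the pushout-product, which also appears in [CGR, §4].

## 2. Theories and free models

*Operad* means coloured symmetric operad in simplicial sets. An operation has input ports $1,\dots,k$ and output port $0$. We suppress permutations of inputs.

We use the following facts [Lu, §§2.1.2–2.1.4, 2.2.3].

* **(R1)** Every map factors as a right anodyne map followed by a right fibration. The inclusion $\{1\}\subset\Delta^1$ is right anodyne, as is the pushout-product of a right anodyne map with a monomorphism. Hence, for a right fibration $U\to R$ and $L\subset K$, the map $U^K\to U^L\times_{R^L}R^K$ is a right fibration. It is trivial if $L\subset K$ is right anodyne.
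* **(R2)** A right fibration over a Kan complex is a Kan fibration. A right fibration is trivial if and only if its fibres are contractible.
* **(R3)** Simplicial sets over $B$ carry the contravariant simplicial model structure. Its cofibrations are the monomorphisms and its fibrant objects are the right fibrations. We call its weak equivalences *equivalences over $B$*. They include the right anodyne maps, and between right fibrations they are the fibrewise equivalences. They are stable under composition with maps $B\to B'$ and, by (R1), under external products.

### 2.1 Models

A *theory* is a small operad $O$. A *model* is a map of operads $P\to O$ with two properties.

1. Each map between simplicial sets of operations is a right fibration.
2. Given a vertex $c\in O(x_1,\dots,x_k;x_0)$, a port $i$, and objects $A_l$ over $x_l$ for $l\ne i$, there are an object $A_i$ and a vertex $u\in P(A_1,\dots,A_k;A_0)$ over $c$ which is *universal at $i$*.

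Universality means that all the maps given by composition with $u$ at port $i$,
$$P(\Gamma,A_0;Y)\to P(\Gamma,A_1,\dots,A_k;Y)\qquad(i=0),$$
$$P(\Gamma;A_i)\to P(A_1,\dots,\Gamma,\dots,A_k;A_0)\qquad(i\ge1),$$
induce equivalences from the fibre over any vertex $\varphi$ of $O$ to the fibre over the composite of $\varphi$ with $c$.

This is the fibred description of a system of multivariable adjunctions, as in [Hö, LSR]. Each colour $x$ gives an ∞-category $D(x)$. Each $c$ gives a functor $c_0:\prod D(x_l)\to D(x_0)$ with a right adjoint $c_i$ in each variable. Edges of $O$ give natural transformations. The fibre $P(\Gamma;Y)_\varphi$ is the space of maps $\varphi_0(\Gamma)\to Y$.

A 2-multicategory is a theory by taking nerves. We call one of its models *ordinary* if the right fibrations in (1) are nerves of discrete fibrations.

**Four operations.** For a small category $\mathcal B$, put
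$$O_{\mathcal B}(x_1,\dots,x_k;y)=\prod_l\mathcal B(y,x_l).$$
A model is a $\mathcal B^{op}$-diagram of closed symmetric monoidal ∞-categories and symmetric monoidal functors $f^*$ with right adjoints $f_*$. The ordinary models form Lipman's setting [Li].

**Six operations.** Let $\mathcal C$ have finite limits and three classes of maps, called shriekable, proper and étale. Each class contains the isomorphisms and is stable under composition and base change. The first class contains the other two.

The 2-multicategory $\mathrm{Corr}(\mathcal C)$ has as operations the correspondences $X_1\times\dots\times X_k\leftarrow Z\xrightarrow{q}X_0$ with $q$ shriekable. Such an operation acts as $q_!(p_1^*(-)\otimes\dots\otimes p_k^*(-))$. A 2-cell is an isomorphism class of spans $Z\leftarrow W\to Z'$ over $X_0\times\dots\times X_k$, with proper left leg and étale right leg. To make composition strict, we use formal composites of correspondences as operations, with the 2-cells of their actual composites.

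A model is a six-functor formalism, with $f_!=f_*$ for proper maps and $f^!=f^*$ for étale maps; see [Hö, CLL]. The proper and étale classes may consist of isomorphisms only.

### 2.2 The free model

Fix a set of variables, each with a colour of $O$. A *formula* is a variable or an expression $X=c_i(A_l)_{l\ne i}$ of colour $x_i$. Here $c\in O(x_1,\dots,x_k;x_0)$ is a vertex and $A_l$ is a formula of colour $x_l$. Such a compound formula is *positive* if $i=0$ and *negative* otherwise.

A *$\Phi$-operad* is an operad $P$ whose colours are the formulas, with a chosen vertex $u_X\in P(A_1,\dots,A_k;A_0)$ for each compound formula $X$, where $A_i=X$. Port $i$ is the *principal port* of $u_X$. Pulling $O$ back to the set of formulas and putting $u_X=c$ gives a $\Phi$-operad, which we still write $O$.

A *sequent* is a profile $S=(X_1,\dots,X_n;X_0)$ of formulas. Its *size* is the number of occurrences of symbols $c_i$ in it. A position is *invertible* if it is a positive input or a negative output. It is *active* if it is a negative input or a positive output.

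At an invertible position, composition with $u_X$ gives a map
$$\rho:P(S)\to P(S^\circ),$$
where $S^\circ$ has smaller size.

Call a map $M\to N$ of $\Phi$-operads a *fibration* if each $M(S)\to N(S)$ is a right fibration and each $\rho:M(S)_f\to M(S^\circ)_{\rho f}$, for $f$ a vertex of $N(S)$, is an equivalence.

**Lemma 2.1.** *There is a fibration $F\to O$ with the following property. For every fibration $M\to N$ and every map $F\to N$, the space of lifts $F\to M$ is a contractible Kan complex.*

*Proof.* For an invertible position, let $\mathrm{Path}(P)=P(S)\times_{P(S^\circ)}P(S^\circ)^{\Delta^1}$ consist of pairs $(f,\ e:\rho f\to g)$. Suppose all the maps $M(S)\to N(S)$ are right fibrations. By (R1), so is
$$\theta:\mathrm{Path}(M)\to\mathrm{Path}(N)\times_{N(S^\circ)}M(S^\circ),$$
where the fibre product uses the endpoint $g$.

The lifts of $e$ with a given endpoint form a contractible Kan complex. By (R1) and (R2), this maps to $M(S^\circ)_{\rho f}$ by a Kan fibration. So each fibre of $\theta$ is a homotopy fibre of $M(S)_f\to M(S^\circ)_{\rho f}$. Degenerate edges $e$ give all these homotopy fibres. Thus $M\to N$ is a fibration exactly when every $\theta$ is a trivial fibration.

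The category of $\Phi$-operads is locally presentable. The functors $P\mapsto P(S)$ and $\mathrm{Path}$ preserve limits and filtered colimits, so they have left adjoints. Hence fibrations are characterized by the right lifting property against a set of maps. Apply the small object argument to the map from the initial $\Phi$-operad to $O$. This gives a fibration $F\to O$ such that maps out of $F$ lift along all fibrations.

Finally, both functors commute with cotensors. So $M^K\to M^L\times_{N^L}N^K$ is a fibration whenever $M\to N$ is one and $L\subset K$. This gives contractibility. ∎

The operad $F$ is itself a model. Given another model $P$ and values for the variables, interpret the formulas recursively by choosing universal operations. Lemma 2.1 then gives a contractible space of structure-preserving maps $F\to P$. Thus $F$ is the *free model*. We call $F(\Gamma;Y)_\varphi$ the *space of canonical maps* $\varphi_0(\Gamma)\to Y$.

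## 3. The structure theorem

Let $V$ be a set of active positions of $S$. A *$V$-tree* is a rooted tree with edges coloured by formulas and with boundary $S$, subject to these conditions:

* it has one black vertex $u_{X_j}$ for each $j\in V$, whose principal port is the external edge $j$;
* all other vertices are white, and all other external edges end at white vertices;
* every inner edge joins a black vertex to a white one.

There are finitely many $V$-trees up to isomorphism. Each white vertex $v$ has a sequent $S_v$, and the sizes of these add up to $\mathrm{size}(S)-|V|$. Put
$$F_V(S)=\coprod_{V\text{-trees }T}\ \prod_{v\text{ white}}F(S_v).$$
This is the space of ways to write an operation using the structure maps at $V$. For example,
$$F_{\{0\}}(\Gamma;A\otimes B)=\coprod_{\Gamma=\Gamma_1\sqcup\Gamma_2}F(\Gamma_1;A)\times F(\Gamma_2;B).$$

For $W\subset V$, whiten the black vertices in $V\setminus W$ and compose adjacent white vertices. This gives maps $F_V(S)\to F_W(S)$, forming a commutative cube with final vertex $F_\varnothing(S)=F(S)$. For disjoint $V$ and $W$, cutting out the vertices in $V$ gives
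$$F_{V\sqcup W}(S)=\coprod_{V\text{-trees }T}\ \prod_vF_{W_v}(S_v),\tag{1}$$
where $W_v$ consists of the positions in $W$ attached to $v$.

**Theorem A.** *Let $O$ be any theory and $S$ a sequent.*

1. *If $S$ has an invertible position, then $F(S)\to O(S)\times_{O(S^\circ)}F(S^\circ)$ is an equivalence over $O(S)$.*
2. *If $S$ consists of variables, then $F(S)$ is empty unless $S=(a;a)$. In that case $\{\mathrm{id}_a\}\to F(S)$ is an equivalence over $O(S)$.*
3. *In all other cases,*
$$\operatorname*{hocolim}_{V\ne\varnothing}F_V(S)\longrightarrow F(S)$$
*is an equivalence over $O(S)$, where $V$ ranges over the nonempty sets of active positions.*

These properties characterize $F$. Indeed, if a fibration $P\to O$ has them, then $F\to P$ is an equivalence by induction on size.

*Proof.* Part (1) holds because $F\to O$ is a fibration.

Fix $S=(X_1,\dots,X_n;Y)$ with no invertible position. Let $J$ be its set of compound inputs. For $j\in J$ the formula $X_j$ is negative. Write its structure map as $u_j\in F(X_j,\mathbf A_j;B_j)$, where $\mathbf A_j$ is a list.

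For a family $U$ of simplicial sets indexed by formulas, $U(\Gamma)$ denotes the product over the list $\Gamma$. Given subobjects $I(Z)\subset U(Z)$, let $\partial U(\Gamma)$ consist of the tuples with at least one entry in $I$.

**Step 1: an algebra and an ideal.** An *$S$-algebra* is an $F$-algebra $U$ in simplicial sets, with vertices $x_j\in U(X_j)$ for $1\le j\le n$, and maps
$$H_j:\Delta^1\times U(\mathbf A_j)\to U(B_j),\qquad H_j(0,-)=u_j(x_j,-)\qquad(j\in J).$$

Let $R$ be the initial $S$-algebra. In degree $m$, it is the $F_m$-algebra freely generated by the constants $x_j$ and the operations $H_j(\tau,-)$, for $\tau:[m]\to[1]$ not constantly $0$. Its elements are therefore trees with leaves labelled $x_j$, in which white vertices labelled by $F_m$ alternate with black vertices labelled $H_j(\tau,-)$.

Let $I(Z)\subset R(Z)$ consist of the trees that contain some vertex $H_j(1,-)$, where $1$ is the constant map. This is a simplicial subset. It is an *ideal*: every operation of $F$, and every $H_j$, sends tuples with an entry in $I$ into $I$.

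**Step 2: lifting the formulas.** By induction on $Z$, we construct factorizations
$$I(Z)\hookrightarrow U(Z)\xrightarrow{\ p\ }R(Z)$$
with $p$ a right fibration. We also construct lifts $\tilde u_Z$ of the structure maps.

Write $[\Gamma;Z]_U$ for the simplicial set of maps $U(\Gamma)\to U(Z)$ that carry $\partial U(\Gamma)$ into $I(Z)$. Write $[\Gamma;Z]_R$ for the maps $U(\Gamma)\to R(Z)$ with the same property. The map
$$[\Gamma;Z]_U\to[\Gamma;Z]_R\tag{2}$$
is a pullback of a map of the form in (R1), so it is a right fibration. Since $I$ is an ideal, the action on $R$ gives a map $F(\Gamma;Z)\to[\Gamma;Z]_R$.

*If $Z$ is a variable*, put $Q(Z)=I(Z)\sqcup\{x_j:X_j=Z\}$.

*If $Z=c_0(\mathbf A)$ is positive*, put
$$Q(Z)=I(Z)\sqcup_{\partial U(\mathbf A)}U(\mathbf A),$$
mapping to $R(Z)$ by the inclusion and by $u_Zp$.

In both cases, factor $Q(Z)\to R(Z)$ as a right anodyne map $Q(Z)\to U(Z)$ followed by a right fibration. In the positive case, let $\tilde u_Z$ be the resulting map $U(\mathbf A)\to U(Z)$.

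*If $Z$ is negative*, with $u_Z\in F(Z,\mathbf A;B)$, put
$$U(Z)=R(Z)\times_{[\mathbf A;B]_R}[\mathbf A;B]_U,$$
where $r\in R(Z)$ is sent to $u_Z(r,p-)$. Let $\tilde u_Z$ be evaluation. If $r\in I(Z)$, then $u_Z(r,p-)$ lands in $I(B)\subset U(B)$, and this defines the inclusion $I(Z)\subset U(Z)$. Thus a simplex $(r,g)$ lies in $I(Z)$ exactly when $r\in I(Z)$ and $g$ lands in $I(B)$.

Now set
$$M(\Gamma;Z)=F(\Gamma;Z)\times_{[\Gamma;Z]_R}[\Gamma;Z]_U.$$
With the vertices $(u_Z,\tilde u_Z)$, this is a $\Phi$-operad. We claim that $M\to F$ is a fibration. It consists of right fibrations by (2). It remains to check $\rho$ on fibres. Write $K=U(\Gamma)$ and $L=\partial U(\Gamma)$.

Let $Z=c_0(\mathbf A)$, and let $f$ be a vertex of $F(\Gamma,Z;C)$. The fibre over $f$ is the space of lifts $K\times U(Z)\to U(C)$ of $f$ with prescribed values on $L\times U(Z)\cup K\times I(Z)$. By the definition of $Q(Z)$, the fibre over $\rho f$ is the same space with $Q(Z)$ in place of $U(Z)$. The inclusion
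$$K\times Q(Z)\ \cup\ L\times U(Z)\ \subset\ K\times U(Z)$$
is right anodyne. So the restriction map between the fibres is a trivial fibration.

Let $Z$ be negative, and let $f$ be a vertex of $F(\Gamma;Z)$. A lift $K\to U(Z)$ of $f$ is the same as a lift $K\times U(\mathbf A)\to U(B)$ of $\rho f$ that carries $K\times\partial U(\mathbf A)$ into $I(B)$. The former carries $L$ into $I(Z)$ exactly when the latter carries $L\times U(\mathbf A)$ into $I(B)$. So the two fibres are isomorphic. This proves the claim.

By Lemma 2.1, $M\to F$ has a section. This makes $U$ an $F$-algebra in which $u_Z$ acts as $\tilde u_Z$. Moreover $p$ is an algebra map, and $I$ is an ideal of $U$.

**Step 3: a section of $p$.** For $j\in J$, the map $H_j(-,p-):\Delta^1\times U(\mathbf A_j)\to R(B_j)$ carries
$$\{1\}\times U(\mathbf A_j)\ \cup\ \Delta^1\times\partial U(\mathbf A_j)$$
into $I(B_j)\subset U(B_j)$. The inclusion of this subcomplex is right anodyne. So we obtain a lift $\tilde H_j:\Delta^1\times U(\mathbf A_j)\to U(B_j)$ that carries the subcomplex into $I(B_j)$.

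The pair $\tilde x_j=(x_j,\tilde H_j(0,-))$ is a vertex of $U(X_j)$, and $\tilde u_j(\tilde x_j,-)=\tilde H_j(0,-)$. For $j\notin J$, take $\tilde x_j=x_j\in Q(X_j)$. Then $U$ is an $S$-algebra and $p$ is a map of $S$-algebras.

Initiality gives $\sigma:R\to U$ with $p\sigma=1$. Each $\tilde H_j(1,-)$ lands in $I$, and every operation of $U$ sends tuples with an entry in $I$ into $I$. Hence $\sigma(I)\subset I$. Since $p\sigma=1$, the map $\sigma$ is the identity on $I$.

The output $Y$ is a variable or a positive formula $c_0(\mathbf A)$. Accordingly, $\sigma$ and $p$ exhibit
$$I(Y)\sqcup\{x_j:X_j=Y\}\to R(Y)\qquad\text{or}\qquad I(Y)\sqcup_{\partial R(\mathbf A)}R(\mathbf A)\to R(Y)\tag{3}$$
as a retract of $Q(Y)\to U(Y)$. So the map (3) is right anodyne.

**Step 4: the multilinear part.** Call a tree, or a tuple of trees, *multilinear* if each index $1\le j\le n$ occurs in it exactly once, either as $x_j$ or as $H_j$. The multilinear simplices form a union of components. So the multilinear part of (3) is right anodyne.

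Let $I'\subset R'$ be the multilinear part of $I(Y)\subset R(Y)$. For an $m$-simplex of $R'$, let $V_i$ be the set of $j$ that occur as $H_j(\tau,-)$ with $\tau(i)=1$. Then
$$R'_m=\coprod_{V_0\subset\dots\subset V_m\subset J}F_{V_m}(S)_m,$$
and $I'$ is the part where $V_0\ne\varnothing$.

These are the Bousfield–Kan homotopy colimits over all subsets of $J$ and over the nonempty subsets, respectively. Replacing an initial segment of a chain by $\varnothing$ deforms $R'$ onto $F(S)$, over $F(S)$. So $R'\to F(S)$ is an equivalence over $O(S)$.

Suppose $Y$ is a variable. The extra vertices in (3) are multilinear only when $S=(Y;Y)$. We obtain part (2) if $J=\varnothing$, and part (3) otherwise.

Suppose $Y=c_0(\mathbf A)$. Let $I''\subset R''$ be the multilinear part of $\partial R(\mathbf A)\subset R(\mathbf A)$. It has the same description as $I'\subset R'$, with $F_{V_m\cup\{0\}}$ in place of $F_{V_m}$. Recording where the output position enters a chain identifies the homotopy colimit in part (3) with the double mapping cylinder
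$$I'\ \sqcup_{\{0\}\times I''}\ (\Delta^1\times I'')\ \sqcup_{\{1\}\times I''}\ R''.$$
Since $I''\to R''$ is a monomorphism, collapsing the cylinder gives an equivalence over $O(S)$ onto $I'\sqcup_{I''}R''$. By (3), this pushout maps to $R'$ by a right anodyne map. This proves part (3). ∎

## 4. When every canonical map is a mate

A *target formula* is one built from variables using only the left adjoints $c_0$. A *source formula* is a variable, or a negative formula whose entry at port $0$ is a source formula and whose other entries are target formulas. A sequent is *simple* if its inputs are source formulas and its output is a target formula.

A formula determines a tree. It has a vertex $u_X$ for each occurrence of a compound subformula $X$, attached by its principal port to its parent. The occurrences of variables are its loose ends.

A *linking* of $S$ is a pairing of occurrences of equal variables that joins these trees into one rooted tree with boundary $S$. Composing a linking $\lambda$ gives a vertex of $F(S)$. Let $\psi_\lambda$ be its image in $O(S)$.

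**Theorem B.** *For simple $S$, the map from the set $\mathrm{Lk}(S)$ of linkings to $F(S)$ is an equivalence over $O(S)$. In particular, if $O$ is a 2-multicategory, then*
$$F(S)_\varphi\simeq\coprod_{\lambda\in\mathrm{Lk}(S)}\{\text{2-cells }\varphi\Rightarrow\psi_\lambda\}.$$

*Proof.* Induct on size. Size zero is Theorem A(2).

A simple sequent has no invertible position, and all the sequents $S_v$ in its $V$-trees are simple. Removing from a linking the outermost vertices of the formulas at $V$ leaves a $V$-tree with a linking at each white vertex. Grafting reverses this. Hence $\coprod_T\prod_v\mathrm{Lk}(S_v)=\mathrm{Lk}(S)$ for every $V$.

By induction, the punctured cube $F_V(S)$ is equivalent to the constant diagram with value $\mathrm{Lk}(S)$. Its index poset is contractible, so Theorem A(3) completes the proof. ∎

The map corresponding to a 2-cell is obtained by pasting that 2-cell with units and counits, so it is a mate. By Theorem A(1), the theorem also applies to sequents that become simple after repeated use of $\rho$. Examples include
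$$g^*f_*a\to f'_*g'^*a,\qquad f_!g'_*a\to g_*f'_!a,\qquad f^*a\otimes f^!b\to f^!(a\otimes b),$$
$$f_*\mathrm{Hom}(a,b)\to\mathrm{Hom}(f_*a,f_*b),\qquad f_*\mathrm{Hom}(a,f^!b)\to\mathrm{Hom}(f_!a,b).$$

Suppose the only 2-cells are isomorphisms of correspondences. Then there is at most one canonical map for the linking $\lambda$ whenever the apex of $\psi_\lambda$ embeds in the product of its ends. This holds in all five examples, for cartesian squares. So every diagram of canonical maps with one of these sources and targets commutes, whatever its intermediate terms.

## 5. Deciding commutativity

In this section $O$ is a 2-multicategory.

### 5.1 The ordinary free model

Put $E(S)_\varphi=\pi_0(F(S)_\varphi)$. This is a presheaf on the category $O(S)$. Fibrewise $\pi_0$ is the reflection into discrete fibrations, and it preserves products and base change. So $E$ is an ordinary model.

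A map from $F$ to an ordinary model factors uniquely through $E$. The space of such maps extending a given interpretation of the formulas is discrete and contractible. Hence $E$ is initial among ordinary models with an interpretation of the formulas.

These form a many-sorted variety, with one sort for each pair $(S,\varphi)$. Its operations are identities, composition, permutation, restriction along 2-cells, the constants $u_X$, and the inverses of the maps $\rho$. So $E$ consists of *terms* in these operations, modulo provable equality. Units, counits, the actions of the functors on morphisms, and mates are all given by terms. Two terms agree in $E$ exactly when they agree in every ordinary model, or equivalently are homotopic in every model.

A $V$-tree $T$ defines a composition functor $T:\prod_vO(S_v)\to O(S)$. Reflection into discrete fibrations turns homotopy colimits into colimits and pushforward into left Kan extension. So Theorem A(3) gives a coequalizer
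$$\coprod_{|V|=2}E[V]_\varphi\rightrightarrows\coprod_{|V|=1}E[V]_\varphi\to E(S)_\varphi,\qquad E[V]_\varphi=\coprod_T\ \operatorname*{colim}_{(\chi,\alpha)\in(\varphi\downarrow T)^{op}}\ \prod_vE(S_v)_{\chi_v}.\tag{4}$$
The comma categories here are usually infinite.

### 5.2 The algorithm

Call $O$ *effective* if its structure is computable, its sets of 2-cells $\varphi\Rightarrow\psi$ are finite and computable, and the following holds.

> **(Fin)** Given $T$ and $\varphi$, one can compute finite sets $K_0,K_1$ of objects of $\varphi\downarrow T$ with two properties. Every object receives a map from an object of $K_0$. Any two maps $k_1\to z\leftarrow k_2$ with $k_1,k_2\in K_0$ factor through a common map $k\to z$ with $k\in K_1$.

**Proposition 5.1.** *If $O$ is effective, then each $E(S)_\varphi$ is finite. One can compute a list of terms that represents each element exactly once, and equality of terms is decidable.*

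*Proof.* Such a list decides equality: given a term, enumerate equational proofs until one identifies it with a member of the list.

We compute the lists by induction on size. Parts (1) and (2) of Theorem A give $E(S)_\varphi=E(S^\circ)_{\rho\varphi}$ and $E(a;a)_\varphi=\{\varphi\Rightarrow1\}$. It remains to evaluate (4).

Let $G$ be a presheaf on $\varphi\downarrow T$. Its colimit is the quotient of $\coprod_{k\in K_0}G(k)$ by the relations $\beta_1^*g\sim\beta_2^*g$. Here $k\in K_1$, $g\in G(k)$, and $\beta_1,\beta_2$ are maps to $k$ from objects of $K_0$. Indeed, the inverse map restricts an element of $G(z)$ along any map from $K_0$ to $z$, and (Fin) makes the result independent of that choice.

In (4), the presheaves $G$ have finite values and are computable by induction. So we can compute the finite sets $E[V]_\varphi$. The two maps in (4) compose terms within sequents of smaller size, so they are computable too. Their coequalizer gives the required list. ∎

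For a finite category $\mathcal B$, the categories $\varphi\downarrow T$ of $O_{\mathcal B}$ are finite sets. This proves Theorem C for the four operations.

### 5.3 The six operations

Let $\mathcal I$ be a finite category with each object labelled *general*, *shriekable*, *proper* or *étale*. Put
$$\mathcal C_{\mathcal I}=\mathrm{Fun}(\mathcal I,\mathrm{FinSet})^{op}.$$
This is the free finite-limit completion of $\mathcal I$. It contains all fibre products, projections and diagonals formed from a diagram of shape $\mathcal I$.

Call a morphism of $\mathcal C_{\mathcal I}$:

* *shriekable* if the corresponding map of functors is bijective at all general objects;
* *proper* if it is bijective at all objects not labelled proper;
* *étale* if it is bijective at all objects not labelled étale.

For example, labelling every object shriekable gives the six operations for all maps, with no further identifications. A compactification $U\to\overline X\to Y$ is described by the labels étale, proper, general.

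A diagram $\mathcal I\to\mathcal C$ *respects the labels* if its extension $\mathcal C_{\mathcal I}\to\mathcal C$ preserves the three classes. Any six-functor formalism on $\mathcal C$ then pulls back to one on $\mathcal C_{\mathcal I}$. So equality in the free model of $\mathrm{Corr}(\mathcal C_{\mathcal I})$ means equality in every six-functor formalism, for every such diagram. To prove Theorem C we show that this theory is effective, uniformly in $\mathcal I$.

We work with functors. An operation is a finite functor $\varphi$ with a map from its boundary $x_0\sqcup\dots\sqcup x_k$. A 2-cell $\varphi\Rightarrow\psi$ is a cospan $\varphi\to W\leftarrow\psi$ under the boundary.

Passing to $\varphi\times_W\psi$ identifies 2-cells with subfunctors $\alpha\subset\varphi\times\psi$ that contain the image of the boundary and whose value at $i$ is the graph of:

* a function $\alpha_i:\varphi(i)\to\psi(i)$, if $i$ is proper;
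* a function $\alpha_i:\psi(i)\to\varphi(i)$, if $i$ is étale;
* a bijection, otherwise.

The cospan is recovered as a pushout, and 2-cells compose as these functions do. So the structure is computable and the sets of 2-cells are finite.

Fix $T$. We identify a family $\chi=(\chi_v)$ with its disjoint union, and write $\partial$ for the disjoint union of the boundaries. Then
$$T\chi=D\sqcup_\partial\chi,$$
where $D$ is a fixed finite functor assembled from the black vertices and the external edges. This pushout is computed objectwise. In particular, the elements of $\chi$ outside the image of $\partial$ inject into $T\chi$.

**Lemma 5.2.** *Let $(\chi,\alpha)$ be an object of $\varphi\downarrow T$. Let $\beta_r:(\psi_r,\alpha_r)\to(\chi,\alpha)$ be a family of at most two morphisms, possibly empty. Let $N\ge1$ bound the total number of elements of $\partial$, $\varphi$ and the $\psi_r$. Let $m$ be the number of arrows of $\mathcal I$. Then there is a morphism $\gamma:(\chi',\alpha')\to(\chi,\alpha)$ through which all the $\beta_r$ factor, with $|\chi'_v(i)|\le N^{m+3}$ for all $v$ and $i$.*

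*Proof.* Let $\chi^s\subset\chi$ consist of the elements that come from $\partial$, or are related by some $\beta_r$ to an element of $\psi_r$, or have image in $T\chi$ related by $\alpha$ to an element of $\varphi$. This is a subfunctor. It equals $\chi$ at non-proper objects, and it has at most $N$ elements at each non-étale object. Since it contains the image of $\partial$, the map $T\chi^s\to T\chi$ is injective. Also $\alpha\subset\varphi\times T\chi^s$ and $\beta_r\subset\psi_r\times\chi^s$.

At an étale object $i$, identify two elements of $\chi^s_v(i)$ if they have the same images under:

* the function $\alpha_i$;
* each function $(\beta_r)_i$;
* every arrow from $i$ to a non-étale object.

Make no identifications at other objects. Since $\alpha$ and the $\beta_r$ are subfunctors, their component functions commute with arrows between étale objects. So these identifications form a congruence. Let $\chi'$ be the quotient.

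A class is determined by at most $m+3$ values, each in a set of size at most $N$. This gives the bound. Nothing has changed at general objects, so each $\chi'_v$ is still an operation.

Let $\gamma$ be the image of $\chi^s$ in $\chi'\times\chi$. It is a 2-cell, given by the inclusion at proper objects and by the quotient map at étale objects.

Let $\alpha'$ and $\beta'_r$ be the images of $\alpha$ and $\beta_r$ in $\varphi\times T\chi'$ and $\psi_r\times\chi'$. They are subfunctors, and they are graphs at non-étale objects. At étale objects they are graphs because $\alpha_i$ and $(\beta_r)_i$ are constant on classes. So they are 2-cells, and objectwise we have $T\gamma\circ\alpha'=\alpha$ and $\gamma\beta'_r=\beta_r$.

Finally, $T\gamma$ is given by injections at proper objects and by backward surjections at étale objects. So it is a monomorphism. Cancelling it gives $T\beta'_r\circ\alpha_r=\alpha'$, as required. ∎

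Apply the lemma to the empty family, and let $K_0$ consist of the objects within the resulting bound, up to isomorphism. Apply it again to pairs of maps out of $K_0$, and define $K_1$ in the same way. Both sets are finite and computable. This proves (Fin) and completes the proof of **Theorem C**. ∎

**Remark.** Some restriction on the base is necessary. Suppose arrows could be declared invertible, which is a special case of declaring squares cartesian. Take a finite connected poset whose fundamental group $G$ has unsolvable word problem, and declare all its arrows invertible. A loop gives an automorphism of a space $X$, hence a canonical automorphism of $p_!\mathbf 1$ for $p:X\to\mathrm{pt}$. This is the identity if the loop is trivial. For families of vector spaces over sets, with $X=G$, it is a translation of the group algebra. So commutativity would be undecidable.

## 6. Higher coherence for the four operations

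Now let $O=O_{\mathcal B}$. This theory is discrete. So each $F(S)$ is a Kan complex, and the equivalences in Theorem A are weak homotopy equivalences.

Write $E(S)=\pi_0F(S)$, and define $E_V(S)$ as in §3. An element of $E(\Gamma;Y)$ lies over a family of arrows of $\mathcal B$, one for each input. We call these its *base arrows*. Theorem D asserts that all components of all the $F(S)$ are contractible exactly when $\mathcal B$ is factorization preordered.

### 6.1 Sufficiency

We define two notions by simultaneous induction on size. They are a form of the multifocused normal forms used in one variable in [CSZ].

Let $V$ be a set of active inputs. An *early splitting* of $f\in E(S)$ at $V$ is an element of $E_V(S)$ of the form
$$f=s\circ\big(u_j(1,t_{j1},\dots,t_{jk_j})\big)_{j\in V}\tag{5}$$
in which every argument $t_{jl}$ is pure. An operation is *pure* if it has no positive input and no early splitting at a single input. The expression $u_j(1,t_{j1},\dots,t_{jk_j})$ is the *block* of $j$, and its output is $B_j$.

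**Proposition 6.1.** *Let $\mathcal B$ be factorization preordered. For every sequent $S$:*

(a) *every component of $F(S)$ is contractible;*

(b) *for each $f\in E(S)$ there is a set $J(f)$ of inputs such that $f$ has exactly one early splitting at $V$ if $V\subset J(f)$, and none otherwise.*

*Proof.* Induct on size. Size zero is Theorem A(2).

**Case 1: $S$ has an invertible position.** Part (a) follows from Theorem A(1). For (b), note that $E(S)=O(S)\times_{O(S^\circ)}E(S^\circ)$. In a splitting (5), the invertible position belongs to $s$, because pure operations have no positive inputs.

So an early splitting of $f$ at $V$ amounts to two pieces of data:

* an early splitting of $\rho f$ at $V$ whose blocks contain none of the new inputs of $S^\circ$;
* base arrows for $s$, compatible with those of $\rho s$ and of $f$.

By induction, the first datum is unique when it exists, and its existence is a separate condition on each $j\in V$.

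If the invertible position is an input, the second datum exists and is unique. The base arrow at that input is taken from $f$, and the others are taken from $\rho s$.

Suppose the invertible position is the output $Y$. Let $g$ be the base arrow of $u_Y$ at its principal port. The base arrows of $s$ at inputs of $S$ are those of $f$. At $B_j$ we must choose an arrow $\psi_j$ with
$$\psi_jg=\psi_j^\circ,\qquad e_q\psi_j=\varphi_q\quad\text{for each input }q\text{ of the block of }j.$$
Here $\psi_j^\circ$, $e_q$ and $\varphi_q$ are base arrows of $\rho s$, of the block, and of $f$, respectively.

These equations depend only on the splitting of $\rho f$ at $\{j\}$. The block has at least the input $j$. So the hypothesis on $\mathcal B$ shows that there is at most one solution. This proves (b).

**Case 2: $S$ has no invertible position.** By induction and Theorem A(3), $F(S)$ is equivalent to the semi-simplicial set $\Omega$ whose $d$-simplices are the elements of the sets $E_V(S)$ with $|V|=d+1$. Indeed, the homotopy colimit of these sets is the barycentric subdivision of $\Omega$.

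A vertex of $\Omega$ is a tree with one black vertex. Its *arguments* are the operations feeding the non-principal input ports of that black vertex. Call the vertex *good* if all its arguments are pure, and *bad* otherwise. Let $\Omega'\subset\Omega$ consist of the simplices whose vertices are all good.

*The inclusion $\Omega'\subset\Omega$ is a homotopy equivalence.* We use the standard bad simplex argument (compare [HV]). Let $\sigma$ be a simplex with only bad vertices. Let $L_\sigma$ be the complex of extensions of $\sigma$ by good vertices.

Every simplex outside $\Omega'$ has a unique maximal bad face. So $\Omega$ is built from $\Omega'$ by attaching the joins $\sigma*L_\sigma$ along $\partial\sigma*L_\sigma$, in order of $\dim\sigma$. It suffices to show that each $L_\sigma$ is contractible.

By (1), extending $\sigma$ means splitting its white labels independently, at positions of $S$. Hence $L_\sigma$ is a join with one factor for each white vertex.

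Choose a black vertex of $\sigma$ with no black vertex among its arguments. It is bad, so one of its arguments $t$ is not pure. All inputs of $t$ are inputs of $S$, so none is positive. Therefore $J(t)\ne\varnothing$.

In a simplex with only good vertices, no black vertex lies in an argument of another, since that argument would then have an early splitting. Applying this to splittings of $t$ shows that the join factor belonging to $t$ consists exactly of the early splittings of $t$. By induction, it is the simplex on $J(t)$. Thus $L_\sigma$ is contractible.

*Each component of $\Omega'$ is a simplex.* By the observation just made, a good vertex at the output is isolated in $\Omega'$, and all other simplices of $\Omega'$ are early splittings.

Consider a good vertex $s\circ u_j(1,t_{j1},\dots,t_{jk_j})$. The simplices of $\Omega'$ containing it correspond to the early splittings of $s$ in which $B_j$ belongs to no block. By (b) for $s$, these are indexed by all the subsets of one fixed subset of $J(s)$.

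So each vertex lies in a unique maximal simplex of $\Omega'$. Distinct maximal simplices are therefore disjoint. The faces of a simplex are distinct, because they have different sets of positions. Hence each component of $\Omega'$ is a single simplex with its faces.

This proves (a). It also proves (b), since the components of $\Omega'$ correspond bijectively to the elements of $E(S)$. ∎

Thus $F\to E$ is an equivalence. Every commutative diagram in the ordinary free model therefore lifts, essentially uniquely, to a homotopy coherent diagram in $F$. It then gives a homotopy coherent diagram in every ∞-categorical model.

### 6.2 Necessity

Suppose $\mathcal B$ contains arrows $g:w\to x$ and $h:y\to z$, and distinct arrows $\psi_1,\psi_2:x\to y$, with $\psi_1g=\psi_2g$ and $h\psi_1=h\psi_2$. Write $\mathbf 1$ for the tensor unit, and put
$$X=h_*\mathbf 1_y,\qquad Z=g_*\mathbf 1_w,\qquad Y=g^*Z.$$

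By Theorem A, the spaces $F(\,;\mathbf 1_w)$, $F(\,;Z)$ and $F(\,;Y)$ are contractible. The same theorem then gives
$$F(\mathbf 1_y;Y)\simeq\mathcal B(w,y),\qquad F(\mathbf 1_y;Z)\simeq\mathcal B(x,y),\qquad F(X;\mathbf 1_w)\simeq\mathcal B(w,y).$$
For the last equivalence, note that the sequent has no $V$-tree with $0\in V$. One more use of Theorem A(1) gives
$$F(X;Z)\simeq\{(l:x\to z,\ k:w\to y):lg=hk\}.$$

Both positions of $(X;Y)$ are active. So $F(X;Y)$ is the homotopy pushout of the sets
$$\mathcal B(w,y)\ \xleftarrow{\ \psi\mapsto\psi g\ }\ \mathcal B(x,y)\ \xrightarrow{\ \psi\mapsto(h\psi,\ \psi g)\ }\ \{(l,k):lg=hk\}.$$
This is a graph in which $\psi_1$ and $\psi_2$ are distinct edges with the same endpoints. Hence $F(X;Y)$ has a component that is not simply connected. This completes the proof of **Theorem D**. ∎

This configuration occurs in the Čech nerve of any map $h:y\to z$ that is not a monomorphism. Take $g$ to be the diagonal $y\to y\times_zy$, and $\psi_1,\psi_2$ the two projections. So over the usual geometric categories, a diagram of canonical maps can commute for two inequivalent formal reasons.
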